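\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}

\begin{center}
{\Large\bf Stable dS vacua of $\cN=4$ supergravity from S-dual non-geometric fluxes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct de Sitter vacua of four-dimensional $\cN=4$ gauged supergravity in which every scalar, apart from nine eaten Goldstone bosons, has strictly positive squared mass. To our knowledge they are the first perturbatively stable dS vacua of this theory. They are given in closed form, have gauge algebra $\so(3,1)\oplus\so(3)^3$, and exist for any number $n_v\geq 9$ of vector multiplets. In the language of the Type IIB $T^6/\mathbf Z_2$ orientifold, they are supported by S-dual pairs of standard and non-geometric fluxes together with one $SU(2)$ gauge sector. The family passes through stable Minkowski and Anti-de Sitter vacua, so all moduli can be made arbitrarily heavier than the Hubble scale. Infinitely many solutions have even integer fluxes, vanishing seven-brane tadpoles and a prescribed D3-brane tadpole. All results are proved analytically within supergravity. We do not claim a ten-dimensional uplift.
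\end{abstract}

\section{Introduction}

Non-geometric fluxes \cite{Shelton,Aldazabal} generate a tree-level potential for the closed string moduli of a toroidal orientifold, and have been widely used in the search for de Sitter (dS) vacua. Damian and Loaiza-Brito \cite{DL} considered Type IIB on $T^6/\mathbf Z_2$ with the S-dual pairs of fluxes $(F,H)$ and $(Q,P)$ and without seven-branes. They reported seven dS extrema, found numerically within a subset of at most 14 of the 38 real moduli of this $\cN=4$ orientifold. These extrema are counted as stable after a curvature term $\frac23V$ is added to the mass matrix; as the authors point out, the Hessian of the potential itself has negative directions. They left open whether S-dual fluxes can give dS vacua which are stable against the whole set of scalars of $\cN=4$ supergravity.

This is an old question about the supergravity theory itself \cite{dRWPT,SW,BR,DGR}. True dS minima from non-geometric fluxes are known in $\cN=1$ models \cite{dCGM,BDD}, where the $\cN=4$ constraints are not imposed (see \cite{Plauschinn} for a critical assessment). Stable dS vacua also exist in $\cN=2$ supergravity \cite{FTVP} and in half-maximal supergravity in seven dimensions \cite{DFM}. In four dimensions, however, all the $\cN=4$ dS solutions we know of are tachyonic \cite{dRWPT,DGR,RR,DK,Sterckx}; see \cite{Andriot} for a recent review of the wider dS problem. The closest approach is that of Dall'Agata and Inverso \cite{DI}. They found $SO(3)\times SO(3)$ invariant dS solutions of $\cN=8$ supergravity whose tachyons become arbitrarily light near a Minkowski limit.

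In this work we show that stable dS vacua of $\cN=4$ supergravity exist. We call a vacuum \emph{stable} if the Hessian of the potential, with no curvature term added, is positive definite transverse to the gauge orbit in the full scalar manifold. For every number $n_v\ge9$ of vector multiplets we obtain:
\begin{enumerate}
\item An explicit family of dS vacua which are stable with respect to all $6n_v+2$ scalars (Theorem \ref{th:dS}).
\item Stable dS vacua with arbitrarily small ratio between the Hubble scale and the lightest scalar mass, together with stable non-supersymmetric Minkowski and Anti-de Sitter (AdS) vacua (Theorem \ref{th:small}).
\item Infinitely many such dS vacua with even integer fluxes and $\int H_3\wedge F_3=16$, as required in \cite{DL}. The value 16 can be replaced by any positive multiple of 4 (Theorem \ref{th:int}).
\end{enumerate}

We use two ingredients beyond those of \cite{DL}. The first is the set of primed fluxes of \cite{Aldazabal}, which complete $(F,H,Q,P)$ to a duality multiplet. The second is an $SU(2)$ triplet of vector multiplets, of the kind carried by D3-branes. Such open string multiplets are known to produce new AdS vacua \cite{Balaguer}. We also rely on the duality phases of de Roo and Wagemans \cite{dRW}, and on the method of solving for the fluxes at the origin of moduli space with an $SO(3)$ invariant ansatz \cite{DGR}.

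As in \cite{DL}, our statements concern the four-dimensional theory. Their limitations are discussed in Section 4.

\section{The effective scalar potential}

The scalars of $\cN=4$ supergravity with $n_v$ vector multiplets span
\begin{equation}
\frac{SL(2,\R)}{SO(2)}\times\frac{SO(6,n_v)}{SO(6)\times SO(n_v)} .
\end{equation}
The first factor is the axio-dilaton $S$. A point of the second is a timelike six-plane in $\R^{6,n_v}$. We use an adapted orthonormal frame, with timelike indices $m,n,p$ and spacelike index $c$. Fluctuations of the plane are boosts $X_{mc}$, with kinetic term $-\frac12(\partial X_{mc})^2$ in Planck units.

The fluxes form an $SL(2)$ doublet of real three-forms $f_{\pm MNP}$ on $\R^{6,n_v}$. We set the other part of the embedding tensor, $\xi_{\alpha M}$, to zero. In Type IIB the closed string sector corresponds to a subspace $\R^{6,6}$, and the components of $f_\pm$ in a null basis are listed in Table \ref{tab:dict}.

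\begin{table}[h]
\centering
\caption{\label{tab:dict}Closed string fluxes as components of the embedding tensor \cite{DGR}.}
\medskip
\begin{tabular}{c|cccc}
\hline
Number $j$ of lower torus indices&0&1&2&3\\
\hline
$f_+$&$F$&$Q$&$Q'$&$F'$\\
$f_-$&$H$&$P$&$P'$&$H'$\\
\hline
\end{tabular}
\end{table}

The potential is \cite{SW}
\begin{align}
16V={}&f_{\alpha MNP}f_{\beta QRS}M^{\alpha\beta}\Big[\tfrac13M^{MQ}M^{NR}M^{PS}+\big(\tfrac23\eta^{MQ}-M^{MQ}\big)\eta^{NR}\eta^{PS}\Big]\nonumber\\
&-\tfrac49f_{\alpha MNP}f_{\beta QRS}\,\epsilon^{\alpha\beta}M^{MNPQRS}.
\end{align}
In the adapted frame $M^{MN}$ is the identity and $M^{MNPQRS}$ is the volume form of the timelike plane. Moreover $M^{\alpha\beta}f_\alpha f_\beta=|f_+-Sf_-|^2/\im S$. Setting $f=f_++if_-$ and $\bar S=-i(1-z)/(1+z)$, the potential becomes
\begin{equation}\label{V}
2V=\frac{(1+|z|^2)N+2\re(\bar zE)}{1-|z|^2}-4\Omega ,
\end{equation}
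where
\begin{equation}
N=\sum_{m<n,\,c}|f_{mnc}|^2-\sum_{m<n<p}|f_{mnp}|^2,\qquad
E=\sum_{m<n,\,c}f_{mnc}^2-\sum_{m<n<p}f_{mnp}^2,\qquad
\Omega=(f_+\wedge f_-)_{123456}.
\end{equation}

\subsection{Constraints}

The fluxes define a consistent $\cN=4$ supergravity if and only if \cite{SW}
\begin{equation}\label{QC}
f_{\alpha R[MN}f_{\beta PQ]}{}^R=0,\qquad \epsilon^{\alpha\beta}f_{\alpha MNR}f_{\beta PQ}{}^R=0 .
\end{equation}
These are the duality covariant form of the Bianchi identities and of the absence of seven-branes \cite{ACR,DGR}.

We solve them as follows. Let $\cA$ and $\cB$ be real commutative associative algebras. Each carries a metric of signature $(-,+,\dots,+)$ with $\langle x_1x_2,x_3\rangle=\langle x_1,x_2x_3\rangle$. We assume that their units $t$ and $t'$ have norm $-1$, and complete them to orthonormal bases $(t,s_I)$ and $(t',s'_I)$. Put $\cC=\cA\oplus\cB$ and
\begin{equation}
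\R^{6,n_v}=(\cC\otimes\R^3)\oplus\R^{d},
\end{equation}
where $\R^d$ describes $d\geq0$ spectator multiplets on which $f$ vanishes. Given complex valued linear forms $\ell_\cA$ and $\ell_\cB$ on the two algebras, define
\begin{equation}\label{ansatz}
f(x_1\otimes e_i,\,x_2\otimes e_j,\,x_3\otimes e_k)=\epsilon_{ijk}\,\ell(x_1x_2x_3),\qquad \ell=\ell_\cA\oplus i\ell_\cB .
\end{equation}

\begin{lemma}\label{le:QC}
The fluxes \eqref{ansatz} satisfy \eqref{QC}. If $\ell$ vanishes on no nonzero ideal of $\cC$, the gauge algebra is $\cC\otimes\so(3)$.
\end{lemma}

\begin{proof}
Write $\ell=\langle g_++ig_-,\,\cdot\,\rangle$ with $g_\pm\in\cC$. Evaluated on four vectors $x_1\otimes e_i,\dots,x_4\otimes e_l$,
\[
f_{\alpha MNR}f_{\beta PQ}{}^R=\langle g_\alpha g_\beta,\,x_1x_2x_3x_4\rangle\,(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).
\]
The first factor is symmetric in $\alpha,\beta$ and in the four $x$'s. The second has vanishing cyclic sum over $j,k,l$. This proves \eqref{QC}. The gauge generators $f_{\alpha MN}{}^P$ span $(g_+\cC+g_-\cC)\otimes\so(3)$. The orthogonal complement of $g_+\cC+g_-\cC$ is an ideal on which $\ell$ vanishes, which gives the last statement.
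\end{proof}

\subsection{Extrema and masses}

We call \emph{origin} the point $z=0$ with oriented timelike frame $(t\otimes e_i,\,t'\otimes e_i)$. It preserves the group $SO(3)\times SO(3)$ generated by $t\otimes\so(3)$ and $t'\otimes\so(3)$. Under this group the scalars other than $z$ decompose as follows.
\begin{itemize}
\item Boosts of $t\otimes e_i$ towards $s_I\otimes e_j$ give $(\mathbf1,\mathbf1)+(\mathbf3,\mathbf1)+(\mathbf5,\mathbf1)$ for each $I$. The triplets are the displacements generated by $s_I\otimes\so(3)$, so they are Goldstone bosons. We denote the diagonal boosts by real vectors $\varphi_i=(\varphi_i^I)$. Singlets have $\varphi_i=\varphi$, and quintuplets are represented by $\sum_i\varphi_i=0$.
\item The same holds for $\cB$, with $\chi_i$ in place of $\varphi_i$.
\item Boosts of $t\otimes e_i$ towards $s'_I\otimes e_j$, and of $t'\otimes e_j$ towards $s_I\otimes e_i$, give copies of $(\mathbf3,\mathbf3)$. We denote their $i=j=1$ components by $\xi^I$ and $\zeta^I$ respectively.
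\item Each spectator multiplet gives $(\mathbf3,\mathbf1)+(\mathbf1,\mathbf3)$.
\end{itemize}
Only singlets can have a nonzero gradient. At an extremum the Goldstone bosons lie in the kernel of the Hessian. All these representations are absolutely irreducible, so by Schur's lemma the representatives above determine the whole Hessian.

Define a number, a vector and a symmetric matrix by
\begin{equation}
a_0=\ell_\cA(t),\qquad a_I=\ell_\cA(s_I),\qquad A_{IJ}=\ell_\cA(s_Is_J),
\end{equation}
and define $b_0,b,B$ in the same way from $\ell_\cB$. For complex numbers write $x\cdot y=\re(\bar xy)$, and set
\begin{equation}
\mu=a_0\cdot b_0,\qquad N_0=3|a|^2+3|b|^2-|a_0|^2-|b_0|^2 .
\end{equation}

\begin{lemma}\label{le:mass}
At the origin $2V=N_0-4\mu$. The origin is an extremum of the full potential if and only if
\begin{equation}\label{eom}
\re(A\bar a)=\re(\bar b_0a),\qquad \re(B\bar b)=\re(\bar a_0b),\qquad 3a^Ta-a_0^2=3b^Tb-b_0^2 .
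\end{equation}
In that case the quadratic terms of $2V$ for the singlets, quintuplets and $(\mathbf3,\mathbf3)$ modes are
\begin{align}
q_1={}&2N_0|z|^2+24\,z\cdot(a^TA\varphi-b^TB\chi)-36\,(a^T\varphi)\cdot(b^T\chi)\nonumber\\
&+6\big[(|a|^2-\mu)|\varphi|^2+2(a_0-b_0)\cdot\varphi^TA\varphi+3|A\varphi|^2\big]\nonumber\\
&+6\big[(|b|^2-\mu)|\chi|^2+2(b_0-a_0)\cdot\chi^TB\chi+3|B\chi|^2\big],\label{q1}\\
q_5={}&2\sum_i\big[(|a|^2-\mu)|\varphi_i|^2+(|b|^2-\mu)|\chi_i|^2+(b_0-a_0)\cdot(\varphi_i^TA\varphi_i-\chi_i^TB\chi_i)\big],\label{q5}\\
q_9={}&2\big[(|a|^2-\mu)|\xi|^2+(|b|^2-\mu)|\zeta|^2+|B\xi|^2+|A\zeta|^2+2(a^T\zeta)\cdot(b^T\xi)\big].\label{q9}
\end{align}
The spectator scalars have squared masses $2(|a|^2-\mu)$ and $2(|b|^2-\mu)$.
\end{lemma}

The proof is given in Appendix A. In Appendix B we check these formulas against a published spectrum.

\section{Stable dS and AdS}

We take $\dim\cA=3$ and $\dim\cB=2$, so that $n_v=9+d$. The solutions depend on three real parameters $(r,\ve,\delta)$ with $r,\ve>0$. We abbreviate
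\begin{equation}\label{par}
u=\frac{\ve}{r},\qquad h=\frac{\ve^2}{r},\qquad \sigma=r(2-r),\qquad \alpha^2=\sigma-\ve^2,\qquad b^2=\tfrac43(1+\delta)+\ve^2-\alpha^2 .
\end{equation}
In the ranges used below we will have $\alpha>0$, $0<u<1$ and $0<b<1$. The algebras are
\begin{equation}\label{alg}
s_1^2=-t+us_2,\qquad s_1s_2=us_1,\qquad s_2^2=-t+(u+u^{-1})s_2,\qquad\quad s'^2=-t'+\frac2b\,s' .
\end{equation}
To see that $\cA$ is associative with invariant metric, let $L$ be multiplication by $s_1$. This operator is symmetric, and $s_1=Lt$, $s_2=u^{-1}(1+L^2)t$. The table \eqref{alg} is then that of the algebra of polynomials in $L$. The same argument applies to $\cB$.

We choose the linear forms
\begin{equation}\label{sol}
\ell_\cA(t,s_1,s_2)=(-\delta,\;i\alpha,\;\ve),\qquad \ell_\cB(t',s')=(2+\delta,\;b).
\end{equation}
They give
\begin{equation}
A=\begin{pmatrix}\delta+h&iu\alpha\\ iu\alpha&\delta+h+r\end{pmatrix},\qquad B=-\delta,\qquad |a|^2=\sigma,\qquad \mu=-\delta(2+\delta),\qquad N_0=6\ve^2-2\delta^2 .
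\end{equation}
Using $u\alpha^2=\ve(2-r-h)$ and setting $k=r-1+h$, we find
\begin{equation}
A\bar a=\big(-i\alpha\delta,\ \ve(2+\delta)\big),\qquad Aa=\big(i\alpha(\delta+2h),\ \ve(\delta+2k)\big).
\end{equation}
Hence the first equation in \eqref{eom} holds. The second holds because $B=a_0$, and the third is the definition of $b^2$. The origin is therefore an exact extremum, with
\begin{equation}\label{V0}
V_0=3\ve^2+\delta(4+\delta).
\end{equation}

The value of the potential can also be written as $\frac32(|a|^2+|b|^2)+\frac14|a_0-b_0|^2-\frac34|a_0+b_0|^2$. These are the gaugino, dilatino and gravitino contributions. The four gravitini form an irreducible representation of the unbroken group, so they have a common mass $m_{3/2}=\frac12|a_0+b_0|=1$. Supersymmetry is completely broken, since $a_0\ne b_0$. An overall rescaling of $f$ sets $m_{3/2}$ to any desired value.

The singlet form $q_1/6$ splits into two blocks. In the variables $(\im z,\varphi^1)$ and $(\re z,\varphi^2,\chi)$ they are
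\begin{equation}\label{M}
\mathcal M_-=\begin{pmatrix}N_0/3&2\alpha(\delta+2h)\\ 2\alpha(\delta+2h)&m_1\end{pmatrix},\qquad
\mathcal M_+=\begin{pmatrix}N_0/3&2\ve(\delta+2k)&2b\delta\\ 2\ve(\delta+2k)&m_2&-3b\ve\\ 2b\delta&-3b\ve&b^2-2\delta\end{pmatrix},
\end{equation}
where
\begin{equation}
m_1=\sigma(1+3u^2)-4h-2\delta(1-h),\qquad m_2=2r(r-1)+2h+3\ve^2+2\delta k .
\end{equation}

For $u,b<1$ we have $\cA\simeq\mathbb C\oplus\R$ and $\cB\simeq\R\oplus\R$. The two simple ideals of $\cA$ contain $s_1$ and $s_2-ut$, on which $\ell_\cA$ equals $i\alpha$ and $u(r+\delta)$. The bilinear form $\ell_\cB(x_1x_2)$ has determinant $\mu-b^2$. These three numbers are nonzero in the ranges below. By Lemma \ref{le:QC}, the gauge algebra is $\so(3,1)\oplus\so(3)^3$. It is broken to $\so(3)^2$, and all nine Goldstone bosons are eaten.

\subsection{De Sitter vacua}

\begin{theorem}\label{th:dS}
Let $n_v\ge9$, $\delta=0$ and $1<r<\frac43$. Suppose that $h=\ve^2/r>0$ satisfies
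\begin{equation}\label{cond}
h\,(11r-9+4h)<(r-1)(4-3r).
\end{equation}
Then \eqref{alg} and \eqref{sol} define an $\cN=4$ gauged supergravity with a stable dS vacuum of energy $V_0=3\ve^2$. All its $6n_v-7$ physical scalars have strictly positive squared mass.
\end{theorem}

\begin{proof}
The right side of \eqref{cond} is at most $\frac1{12}$, so $u^2<h<\frac1{24}$ and $\ve^2<\frac1{18}$. Also $\frac89<\sigma<1$. Therefore $\alpha^2>0$, and $b^2=\frac43-\sigma+2\ve^2$ lies between $\frac13$ and $\frac59$.

For $\delta=0$ we have $\mu=B=0$, $b_0-a_0=2$ and $\re A=\mathrm{diag}(h,h+r)$. Thus $q_5$ is positive definite and the spectator masses are positive. Next,
\[
q_9\ge2\big[\sigma\xi^2+b^2|\zeta|^2+2b\ve\,\xi\zeta^2\big],
\]
where $\zeta^2$ is the second component of $\zeta$. This is positive definite because $\sigma>\ve^2$.

It remains to treat the singlets. The diagonal entries $2\ve^2$ and $b^2$ in \eqref{M} are positive, and $z$ does not mix with $\chi$. Eliminating $z$ and $\chi$ leaves one Schur complement in each block. For $\mathcal M_-$ it is
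\[
m_1-8u^2\alpha^2\ \ge\ \sigma(1-5u^2)-4h\ >\ \tfrac89\cdot\tfrac{19}{24}-\tfrac16\ >\ 0 .
\]
For $\mathcal M_+$ it is
\[
m_2-8k^2-9\ve^2=2\big[(r-1)(4-3r)-h(11r-9+4h)\big],
\]
which is positive by \eqref{cond}.
\end{proof}

A simple example is
\begin{equation}\label{ex}
r=\tfrac{17}{15},\quad \ve=\tfrac1{15},\quad\delta=0,\qquad\text{so that}\qquad u=\tfrac1{17},\quad h=\tfrac1{255},\quad\alpha^2=\tfrac{44}{45},\quad b=\tfrac35,\quad V_0=\tfrac1{75}.
\end{equation}
The left side of \eqref{cond} is smaller than $\frac4{255}$, while the right side is $\frac2{25}$. The spectrum is shown in Table \ref{tab:mass}, where we used that the canonical singlets are $\sqrt2z$, $\sqrt3\varphi$ and $\sqrt3\chi$.

\begin{table}[h]
\centering
\caption{\label{tab:mass}Moduli squared masses (rounded) for the dS vacuum \eqref{ex}, with $m_{3/2}=1$. The squared Hubble scale is $V_0/3=1/225$.}
\medskip
\begin{tabular}{l|c|l}
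\hline
Sector&Number of scalars&$m^2$\\
\hline
Singlets, $\mathcal M_+$&3&$0.012,\ 0.45,\ 0.93$\\
Singlets, $\mathcal M_-$&2&$0.026,\ 1.95$\\
$(\mathbf5,\mathbf1)$&10&$1.98,\ 6.51$\\
$(\mathbf1,\mathbf5)$&5&$0.72$\\
$(\mathbf3,\mathbf3)$&27&$0.73,\ 1.96,\ 3.32$\\
Goldstone bosons&9&eaten\\
Spectators&$6(n_v-9)$&$0.72,\ 1.96$\\
\hline
\end{tabular}
\end{table}

\subsection{Minkowski and AdS vacua}

The parameter $\delta$ lowers the vacuum energy through zero without spoiling stability. By \eqref{V0}, the energy vanishes at
\begin{equation}
\delta_*=\sqrt{4-3\ve^2}-2=-\tfrac34\ve^2+O(\ve^4).
\end{equation}

\begin{theorem}\label{th:small}
Let $n_v\geq9$ and fix $1<r<\frac43$. For all sufficiently small $\ve>0$, the vacuum \eqref{sol} is stable for every $|\delta|\le\ve^2$. It is dS for $\delta>\delta_*$, Minkowski for $\delta=\delta_*$ and AdS for $\delta<\delta_*$. As $\delta\to\delta_*$, the ratio of $V_0$ to the smallest physical squared scalar mass $m^2_{\min}$ tends to zero.
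\end{theorem}

\begin{proof}
As $\ve\to0$, uniformly for $|\delta|\le\ve^2$, we have $\mu,B,\re a\to0$ and $A\to\mathrm{diag}(0,r)$. Also $b^2\to\frac43-\sigma\in(\frac13,\frac49)$. So $q_5$, $q_9$ and the spectator masses have positive definite limits. In \eqref{M}, divide the first row and the first column by $\ve$, which does not change the signature. The two matrices then tend to
\[
\begin{pmatrix}2&0\\0&\sigma\end{pmatrix},\qquad
\begin{pmatrix}2&4(r-1)&0\\4(r-1)&2r(r-1)&0\\0&0&\frac43-\sigma\end{pmatrix}.
\]
Both are positive definite, since the only nontrivial minor is $4(r-1)(4-3r)$. This proves stability for small $\ve$. At fixed $\ve$, the function $m^2_{\min}$ is continuous and positive on the compact interval $|\delta|\le\ve^2$, which contains $\delta_*$ in its interior. The remaining statements follow from \eqref{V0}.
\end{proof}

\subsection{Integer fluxes and tadpoles}

To read off the Type IIB fluxes we separate the simple ideals of $\cA$. Let
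\begin{equation}
w=\sqrt{1-u^2},\qquad \hat t=\frac{t-us_2}{w},\qquad \hat s=\frac{s_2-ut}{w}.
\end{equation}
The basis $(\hat t,s_1,\hat s)$ is orthonormal. Its nonzero products are $\hat t^2=-s_1^2=w\hat t$, $\hat ts_1=ws_1$ and $\hat s^2=(w/u)\hat s$.

The closed string lattice is spanned by $n_\pm\otimes e_i$ and $n'_\pm\otimes e_i$, where $n_\pm=(s_1\pm\hat t)/\sqrt2$ and $n'_\pm=(s'\pm t')/\sqrt2$. The $SU(2)$ sector is spanned by the vectors $\sqrt2\,\hat s\otimes e_i$, of norm 2. Column $j$ of Table \ref{tab:dict} corresponds to $\ell(n_+^{3-j}n_-^j)$, and likewise for $n'_\pm$. For $j=0,1,2,3$, the nonzero components are
\begin{align}
\cA:&\quad \sqrt2f_+=w(\delta+h)\,(1,1,-1,-1),\qquad \sqrt2f_-=w^2\alpha\,(1,-1,-1,1),\nonumber\\
\cB:&\quad \sqrt2f_-=\frac1b\Big((1+b)(b-\delta),\,-(1+b)(b+\delta),\,(1-b)(b-\delta),\,-(1-b)(b+\delta)\Big),\label{comp}\\
SU(2):&\quad \sqrt2f_+=4w(r+\delta)/u.\nonumber
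\end{align}

The seven-brane tadpoles $Q\cdot F$, $P\cdot H$, $Q\cdot H$ and $P\cdot F$ all vanish, because $\R^3\oplus\R^3$ has no $SO(3)\times SO(3)$ invariant two-form. The D3 tadpole $N_{\rm flux}=\int H_3\wedge F_3$ is the product of the $F$ flux in $\cA$ and the $H$ flux in $\cB$. A positive product lowers \eqref{V} through $\Omega$, which is the sign appropriate to O3-planes.

\begin{theorem}\label{th:int}
Let $n_v\geq9$ and let $N_{\rm flux}$ be any positive multiple of 4. There are infinitely many inequivalent configurations of even integer fluxes which satisfy \eqref{QC}, have this D3 tadpole and no seven-brane tadpoles, and possess a stable dS vacuum. Among them $V_0/m_{\min}^2$ is arbitrarily small. There are also infinitely many with a stable non-supersymmetric AdS vacuum.
\end{theorem}

\begin{proof}
Fix rational $r$ and $\ve$ as in Theorem \ref{th:small}. Since $1/r>\frac34$, we have $\delta_*+h>0$ for small $\ve$. By \eqref{par}, rational values of $b$ give rational values of $\delta$, and these accumulate at $\delta_*$ from both sides. Take such a value with $|\delta|\le\ve^2$ and $\delta+h>0$.

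Two operations preserve \eqref{QC}, stability, the sign of $V_0$ and all mass ratios:
\begin{itemize}
\item the boosts $n_\pm\to\lambda^{\mp1/2}n_\pm$ and $n'_\pm\to\lambda'^{\mp1/2}n'_\pm$, which multiply the $j$-th components by $\lambda^{j-3/2}$ and $\lambda'^{\,j-3/2}$;
\item independent positive rescalings of $f_+$ and $f_-$, which combine an $SL(2,\R)$ transformation with an overall factor.
\end{itemize}
Choose $\lambda=p^2$ and $\lambda'=\alpha^2p^4$, with $p$ a positive integer. Then rescale so that $F=2$ in $\cA$ and $H=N_{\rm flux}/2$ in $\cB$. Since $w^2$ and $\alpha^2$ are rational, every other component in \eqref{comp} becomes a fixed rational number times a positive power of $p$. All of them are even integers when $p$ is sufficiently divisible. Different values of $\delta$ give different values of the duality invariant $V_0/m_{3/2}^2$, so infinitely many of these vacua are inequivalent.
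\end{proof}

For the example \eqref{ex} it is enough to take $\lambda=1$ and $\lambda'=55\cdot17^2$. The result is shown in Table \ref{tab:flux}.

\begin{table}[h]
\centering
\caption{\label{tab:flux}Flux configuration for the stable dS vacuum \eqref{ex}, with $\int H_3\wedge F_3=16$. Here $K=15895$ and $C=9873600$.}
\medskip
\begin{tabular}{c|c|l}
\hline
Sector&Flux&Value\\
\hline
$\cA$&$(F,Q,Q',F')$&$(2,\,2,\,-2,\,-2)$\\
&$(H,P,P',H')$&$(C,\,-C,\,-C,\,C)$\\
\hline
$\cB$&$(F,Q,Q',F')$&$(0,\,0,\,0,\,0)$\\
&$(H,P,P',H')$&$(8,\,-8K,\,2K^2,\,-2K^3)$\\
\hline
$SU(2)$&$(f_+,f_-)$&$(39304,\,0)$\\
\hline
\end{tabular}
\end{table}

\section{Final Comments}

We have shown that four-dimensional $\cN=4$ supergravity has dS vacua which are stable against all of its scalars. We close with some remarks on the mechanism and on the scope of the result.
\begin{enumerate}
\item Equation \eqref{comp} suggests a simple picture. For small $\ve$ the closed string fluxes are almost purely of type $f_-$, and the axio-dilaton is the only light field. The $SU(2)$ sector has the S-dual type $f_+$. Its scalars take non-commuting values of order $u$, as in the dielectric effect \cite{Myers}, and the energy of this configuration stabilizes the axio-dilaton. Both members of the S-dual pair are needed: if $f_+$ or $f_-$ vanishes, rescaling $S$ shows that every extremum has $V=0$.
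\item There can be no general no-go theorem for stable dS vacua based on $\cN=4$ supersymmetry alone. In particular, the refined dS conjecture \cite{OPSV} does not follow from it, even with integer fluxes and a fixed D3 tadpole.
\item Our range $n_v\ge9$ includes $n_v=22$, the number of vector multiplets of the fluxless $T^6/\mathbf Z_2$ orientifold at a generic point. We have not settled $n_v\le8$. In particular, the closed string sector with only $(F,H,Q,P)$ fluxes remains open.
\item We do not claim that these are controlled string vacua. The primed fluxes have no known ten-dimensional description. The vacuum of Table \ref{tab:flux} lies at strong coupling, with masses above the Planck scale, and its $SU(2)$ structure constant is treated as a free flux. Components of $f_+\wedge f_-$ other than $N_{\rm flux}$ are nonzero. They are unconstrained both in $\cN=4$ supergravity and in \cite{DL}, but a string completion would have to account for them. Finally, we have not studied decay by tunnelling.
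\end{enumerate}

\appendix
\section{Expansion of the potential}

Here we prove Lemma \ref{le:mass}. We refer to $\cC\otimes e_i$ as the $i$-th slot. By \eqref{ansatz}, a nonzero component of $f$ has one leg in each slot.

\paragraph{Diagonal boosts.} In slot $i$, replace $t$ by
\[
t_i=\big(1+\tfrac12|\varphi_i|^2\big)t+\varphi_i+O(\varphi^3),\qquad\varphi_i=\varphi_i^Is_I ,
\]
and complete it to an orthonormal basis $(t_i,s^{(i)}_I)$ of $\cA$. Do the same in $\cB$. In this appendix, powers such as $\varphi_i^2$ are products in the algebra. Write $\ell_\cA=\langle g,\cdot\rangle$ with $g$ complex, and put $\kappa=\langle g\bar g,\cdot\rangle$. For any orthonormal basis, completeness gives
\begin{equation}\label{compl}
\kappa(xy)=\sum_I\ell_\cA(s_I^{(i)}x)\cdot\ell_\cA(s_I^{(i)}y)-\ell_\cA(t_ix)\cdot\ell_\cA(t_iy).
\end{equation}
Apply this with $x=y=t_jt_k$, where $\{i,j,k\}=\{1,2,3\}$, and set $W_\cA=\ell_\cA(t_1t_2t_3)$. We obtain the exact formulas
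\begin{equation}\label{NA}
N=N_\cA+N_\cB,\qquad N_\cA=2|W_\cA|^2+\sum_{j<k}\kappa(t_j^2t_k^2),\qquad \Omega=W_\cA\cdot W_\cB .
\end{equation}
In the unboosted basis, \eqref{compl} gives
\[
\kappa(t)=|a|^2-|a_0|^2,\qquad\kappa(\varphi)=\varphi^T\re(A\bar a-\bar a_0a),\qquad\kappa(\varphi^2)=|A\varphi|^2-|a^T\varphi|^2 .
\]
In particular $N=N_0$ and $\Omega=\mu$ at the origin. With $\Phi=\sum_i\varphi_i$ and $D=\sum_i|\varphi_i|^2$, we have to second order
\[
t_1t_2t_3=\big(1+\tfrac D2\big)t+\Phi+\tfrac12\Big(\Phi^2-\sum_i\varphi_i^2\Big),\qquad
\sum_{j<k}t_j^2t_k^2=(3+2D)t+4\Phi+2\Phi^2 .
\]
Let $\Delta_\cA=W_\cA-a_0$. By \eqref{NA}, the change in $N-4\Omega$ is
\begin{equation}\label{change}
\Big[4(a_0-b_0)\cdot\Delta_\cA+2|\Delta_\cA|^2+2D\kappa(t)+4\kappa(\Phi)+2\kappa(\Phi^2)\Big]+\big[\cA\leftrightarrow\cB\big]-4\Delta_\cA\cdot\Delta_\cB .
\end{equation}

For quintuplets, $\Phi=0$ and $\Delta_\cA=\frac12\big(Da_0-\sum_i\varphi_i^TA\varphi_i\big)$. Then \eqref{change} equals \eqref{q5}.

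For singlets, $\Phi=3\varphi$, $D=3|\varphi|^2$ and $\Delta_\cA=3a^T\varphi+\frac32|\varphi|^2a_0+3\varphi^TA\varphi$. The linear part of \eqref{change} is
\[
12\,\varphi^T\re(A\bar a-\bar b_0a)+12\,\chi^T\re(B\bar b-\bar a_0b),
\]
which gives the first two equations in \eqref{eom}. The quadratic part is the $z$-independent part of \eqref{q1}.

\paragraph{The axio-dilaton.} The function $E$ is computed like $N$, without complex conjugation. The factor $i$ in \eqref{ansatz} reverses the sign of the contribution of $\cB$. To first order in the singlets,
\[
E=(3a^Ta-a_0^2)-(3b^Tb-b_0^2)+12\,(a^TA\varphi-b^TB\chi).
\]
By \eqref{V}, the $z$-dependent terms of $2V$ up to second order are $2\,z\cdot E+2N_0|z|^2$. This gives the third equation in \eqref{eom} and the rest of \eqref{q1}.

\paragraph{Mixed boosts.} In slot 1 only, boost $t$ by $\xi^Is'_I$ and $t'$ by $\zeta^Is_I$. Consider first the terms of $N$ whose legs in slots 2 and 3 are both timelike. They combine into a contraction over slot 1 with $\eta$, and are unchanged. The other terms have a timelike leg in slot 1 and one spacelike leg in slot 2 or 3. To second order they sum to
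\[
2\big[(1+|\xi|^2)|a|^2+|A\zeta|^2+(1+|\zeta|^2)|b|^2+|B\xi|^2\big].
\]
Label the timelike directions by $1,2,3,1',2',3'$. To the same order, the purely timelike components of $f$ are
\[
f_{123}=\big(1+\tfrac12|\xi|^2\big)a_0,\qquad f_{1'2'3'}=i\big(1+\tfrac12|\zeta|^2\big)b_0,\qquad f_{1'23}=a^T\zeta,\qquad f_{12'3'}=ib^T\xi .
\]
Hence $\Omega=\mu\big(1+\frac12|\xi|^2+\frac12|\zeta|^2\big)-(a^T\zeta)\cdot(b^T\xi)$, and \eqref{q9} follows.

A boost towards a spectator direction is the same computation without the terms $A\zeta$, $B\xi$, $a^T\zeta$ and $b^T\xi$, because $f$ has no leg along that direction. This gives the spectator masses and completes the proof. \qed

\section{Comparison with a known spectrum}

As a check of Lemma \ref{le:mass}, take $\dim\cA=\dim\cB=2$ and
\[
a_0=\bar b_0=1+i\nu,\qquad a=\bar b=\frac{\nu+i}{\sqrt3},\qquad A=\bar B=\frac a{\bar a}-i\nu,\qquad\nu^2=2+\sqrt3 .
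\]
These data solve \eqref{eom} with $V_0=2+2\sqrt3$. Equations \eqref{q1}--\eqref{q9} give the following values of $m^2/V_0$, with multiplicities as subscripts:
\[
\tfrac2{\sqrt3}(1+\sqrt3)_{(10)},\quad\tfrac23(2+\sqrt3)_{(9)},\quad\tfrac23(1+\sqrt3)_{(9)},\quad\tfrac4{\sqrt3},\quad-\tfrac2{\sqrt3},\quad-1+\tfrac1{\sqrt3}\pm\sqrt{\tfrac23(4-\sqrt3)} .
\]
All of them appear, with the same multiplicities, in the spectrum of the unstable $SO(3)\times SO(3)$ vacuum of $SO(4,4)$ maximal supergravity given in Table 2 of \cite{DI} at $c=0$.

\begin{thebibliography}{99}
\bibitem{Shelton} J.~Shelton, W.~Taylor and B.~Wecht, \emph{Nongeometric flux compactifications}, \texttt{hep-th/0508133}.
\bibitem{Aldazabal} G.~Aldazabal, P.~G.~C\'amara, A.~Font and L.~E.~Ib\'a\~nez, \emph{More dual fluxes and moduli fixing}, \texttt{hep-th/0602089}.
\bibitem{DL} C.~Damian and O.~Loaiza-Brito, \emph{More stable dS vacua from S-dual non-geometric fluxes}, \texttt{1304.0792}.
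\bibitem{dRWPT} M.~de Roo, D.~B.~Westra, S.~Panda and M.~Trigiante, \emph{Potential and mass-matrix in gauged N=4 supergravity}, JHEP \textbf{11} (2003) 022.
\bibitem{SW} J.~Sch\"on and M.~Weidner, \emph{Gauged N=4 supergravities}, \texttt{hep-th/0602024}, Eqs.~(2.9), (2.11) and (2.20).
\bibitem{BR} A.~Borghese and D.~Roest, \emph{Metastable supersymmetry breaking in extended supergravity}, \texttt{1012.3736}.
\bibitem{DGR} G.~Dibitetto, A.~Guarino and D.~Roest, \emph{Charting the landscape of N=4 flux compactifications}, \texttt{1102.0239}.
\bibitem{dCGM} B.~de Carlos, A.~Guarino and J.~M.~Moreno, \emph{Complete classification of Minkowski vacua in generalised flux models}, \texttt{0911.2876}.
\bibitem{BDD} J.~Bl\aa b\"ack, U.~Danielsson and G.~Dibitetto, \emph{Fully stable dS vacua from generalised fluxes}, \texttt{1301.7073}.
\bibitem{Plauschinn} E.~Plauschinn, \emph{Moduli stabilization with non-geometric fluxes -- comments on tadpole contributions and de-Sitter vacua}, \texttt{2011.08227}.
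\bibitem{FTVP} P.~Fr\'e, M.~Trigiante and A.~Van Proeyen, \emph{Stable de Sitter vacua from N=2 supergravity}, \texttt{hep-th/0205119}.
\bibitem{DFM} G.~Dibitetto, J.~J.~Fern\'andez-Melgarejo and D.~Marqu\'es, \emph{All gaugings and stable de Sitter in D=7 half-maximal supergravity}, \texttt{1506.01294}.
\bibitem{RR} D.~Roest and J.~Rosseel, \emph{De Sitter in extended supergravity}, \texttt{0912.4440}.
\bibitem{DK} H.~L.~Dao and P.~Karndumri, \emph{$dS_4$ vacua from matter-coupled 4D N=4 gauged supergravity}, \texttt{1907.01778}.
\bibitem{Sterckx} C.~Sterckx, \emph{de Sitter and S-folds in type IIB from N=4 D=4 gauged supergravity}, \texttt{2609.05004}.
\bibitem{Andriot} D.~Andriot, \emph{Dark energy from string theory: an introductory review}, \texttt{2603.25797}.
\bibitem{DI} G.~Dall'Agata and G.~Inverso, \emph{de Sitter vacua in N=8 supergravity and slow-roll conditions}, \texttt{1211.3414}.
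\bibitem{Balaguer} J.~R.~Balaguer et al., \emph{Massive IIA flux compactifications with dynamical open strings}, \texttt{2406.15310}.
\bibitem{dRW} M.~de Roo and P.~Wagemans, \emph{Gauged matter coupling in N=4 supergravity}, Nucl. Phys. \textbf{B262} (1985) 644.
\bibitem{ACR} G.~Aldazabal, P.~G.~C\'amara and J.~A.~Rosabal, \emph{Flux algebra, Bianchi identities and Freed-Witten anomalies in F-theory compactifications}, \texttt{0811.2900}.
\bibitem{Myers} R.~C.~Myers, \emph{Dielectric-branes}, \texttt{hep-th/9910053}.
\bibitem{OPSV} H.~Ooguri, E.~Palti, G.~Shiu and C.~Vafa, \emph{Distance and de Sitter conjectures on the swampland}, \texttt{1810.05506}.
\end{thebibliography}

\end{document}
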